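\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem0}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\cO{\mathcal{O}}
\def\hY{\hat{Y}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coker}{coker}

\title[Finite coverings of quotients of a product of curves]
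{Finite coverings of quotients of a product of curves: irregularity and fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a finite cover of a surface $X=(C_1\times C_2)/\Gamma$. Artal, Cogolludo and Mart\'in-Morales proved that $H^1(Y,\cO_Y)$ comes from two curves when $X$ belongs to a family of rational surfaces, the cover is cyclic and the branch divisor has $\QQ$-normal crossings. We bound the failure of this splitting for every $X$ and every cover. The bound is attained on every $X$.

When $C_2$ is rational, we deduce the splitting for all covers with abelian local monodromy groups, whatever the singularities of the branch curve. The fundamental group of such a cover is virtually a product of two surface groups. When $C_2$ is elliptic, we describe the additional summands and characterize the surfaces on which they never occur.
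\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about finite covers of a normal complex surface that carries two isotrivial fibrations. We ask how much of the first cohomology, and of the fundamental group, of the cover is accounted for by these fibrations.

For cyclic covers of the plane, Zariski~\cite{Zar} related the irregularity to the position of the singular points of the branch curve. The method of Esnault and Viehweg~\cite{EV} reduces such questions to the cohomology of line bundles. It applies also to abelian covers (see for instance~\cite{Naie}), and it was extended to surfaces with abelian quotient singularities in~\cite{ACM22}.

With this extension, Artal, Cogolludo and Mart\'in-Morales~\cite{ACM24} studied the surfaces $S=(G\times\PP^1)/(\ZZ/\kappa)$, where $G$ is a cyclic cover of $\PP^1$. These arise in the theory of L\^e--Yomdin singularities. Their main theorem concerns a cyclic cover $S_d\to S$ whose branch divisor has $\QQ$-normal crossings. It splits $H^1(S_d,\cO_{S_d})$, compatibly with the monodromy, into the corresponding groups of two cyclic covers of $\PP^1$. The statement restricts the surface, the Galois group and the singularities of the branch curve. Our purpose is to find what is true without these restrictions.

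Let $\Gamma$ be any finite group acting faithfully on two smooth projective curves $C_1,C_2$. We call $X=(C_1\times C_2)/\Gamma$ a \emph{product-quotient surface}. A \emph{cover} is a finite surjective morphism $\pi:Y\to X$ with $Y$ normal and connected. Stein factorization yields two smooth curves $B_v$ and $B_h$:
\[
\begin{tikzcd}
B_v\ar[d]&Y\ar[l]\ar[r]\ar[d,"\pi"]&B_h\ar[d]\\
C_1/\Gamma&X\ar[l,"p_v"']\ar[r,"p_h"]&C_2/\Gamma.
\end{tikzcd}
\]
Put $\HH_v=H^1(B_v,\cO_{B_v})$ and $\HH_h=H^1(B_h,\cO_{B_h})$. We say that $\pi$ \emph{splits} if pull-back is an isomorphism
\[
\HH_h\oplus\HH_v\cong H^1(Y,\cO_Y).
\]
Such a splitting respects the deck transformations and the Hodge structure. We say that $\pi$ is \emph{locally abelian} if the stabilizers of the points of its Galois closure are abelian. Every abelian cover is locally abelian, whatever its branch curve. So is every cover with $\QQ$-normal crossing branch curve, whatever its monodromy group.

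\begin{theorem0}\label{thm:1}
Let $\pi:Y\to X$ be a cover of a product-quotient surface. Assume that either
\begin{enumerate}[label=\rm(\alph*)]
\item $C_2\cong\PP^1$ and $\pi$ is locally abelian, or
\item $X$ has Picard number $2$ and $\pi$ is abelian.
\end{enumerate}
Then $\pi$ splits. Moreover, $\pi_1(Y)$ has a subgroup of finite index isomorphic to the product of the fundamental groups of two compact Riemann surfaces.
\end{theorem0}

In particular, the splitting of~\cite{ACM24} needs no hypothesis on the branch divisor. The resulting formulas are in~\S\ref{sec:cyclic}.

Theorem~\ref{thm:1} is a consequence of an inequality that has no hypotheses. As in~\cite{ACM24}, an irreducible curve is \emph{slanted} if neither $p_v$ nor $p_h$ contracts it. For a component $D$ of the branch curve, let $\mu_D$ be $\deg\pi$ minus the number of preimages of a general point of $D$. In~\S\ref{sec:nu} we define a \emph{corrected self-intersection}
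\[
\nu(D)=D^2-\sum_{p\in D}\epsilon_p(D),
\]
where $\epsilon_p(D)\geq0$ depends only on the germs of $D$ and of the cover at $p$.

\begin{theorem0}\label{thm:2}
Every cover $\pi:Y\to X$ of a product-quotient surface satisfies
\[
0\leq h^1(Y,\cO_Y)-g(B_h)-g(B_v)\leq\sum_{D}\mu_D\left(1-\frac{\nu(D)}{2}\right),
\]
where $D$ runs over the slanted branch curves with $\nu(D)\leq0$. If there are no such curves, both conclusions of Theorem~{\rm\ref{thm:1}} hold. Every $X$ has a triple cover for which both sides of the second inequality equal~$1$.
\end{theorem0}

Thus neither condition on $\pi$ in Theorem~\ref{thm:1} can be dropped, even in degree three. For elliptic fibers we also obtain a complete answer.

\begin{theorem0}\label{thm:3}
Assume that $C_2$ has genus $1$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\pi$ is Galois and locally abelian, there are finitely many fibrations $Y\to B_j$, and groups $N_j$ of deck transformations acting on $B_j$, such that
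\[
H^1(Y,\cO_Y)=\HH_h\oplus\HH_v\oplus\bigoplus_j\HH_j.
\]
Here $\HH_j$ is the $N_j$-stable complement of the invariants in $H^1(B_j,\cO_{B_j})$, and $N_j$ acts trivially on the other summands.
\item All locally abelian covers of $X$ split if and only if no \'etale cover of $C_1$ dominates $C_2$.
\item All cyclic covers of $X$ split if and only if $X$ has Picard number~$2$.
\end{enumerate}
\end{theorem0}

If both genera are at least $2$, part~(a) can fail even for a double cover with smooth branch curve (\S\ref{sec:negative}). Two questions are left open. When both genera are at least $2$, we do not classify the surfaces on which all locally abelian covers split. We also do not find the best coefficient of $-\nu(D)$ in Theorem~\ref{thm:2}; we show that it lies between $\frac18$ and $\frac12$.

The idea of studying how the components of the ramification curve meet goes back to Abhyankar~\cite{Abh}. It underlies the work of Fulton~\cite{Ful} and Nori~\cite{Nori} on Zariski's problem, and $\nu(D)$ is modelled on Nori's number $D^2-2r(D)$ for a curve with $r(D)$ nodes. For nodal branch curves on a smooth $X$, Theorem~\ref{thm:1}(a) could be derived from \cite[Proposition~3.27]{Nori}. Our point is to allow arbitrary singularities and to control the case $\nu(D)\leq0$. For $Y=X$ the splitting is well known~\cite{Ser}, and the statement on $\pi_1$ is due to Bauer, Catanese, Grunewald and Pignatelli~\cite{BCGP} for genera at least $2$. We follow their group-theoretic strategy. Fundamental groups of abelian covers with ample branch curves were studied in~\cite{PT}.

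Section~\ref{sec:tools} reviews one-forms and curves on normal surfaces. Section~\ref{sec:settings} introduces $\nu(D)$ and bounds it from below. The results on $H^1$ are proved in section~\ref{sec:main}, and those on $\pi_1$ in section~\ref{sec:pi1}. Section~\ref{sec:ex} contains the explicit formulas and the examples that complete the proofs of Theorems~\ref{thm:2} and~\ref{thm:3}. An appendix collects the group theory.

\numberwithin{equation}{section}

\section{One-forms and fixed curves}\label{sec:tools}

The facts in this section are classical. We write $\zeta_e=\exp(2\pi\sqrt{-1}/e)$.

\subsection{The Albanese morphism}\mbox{}

Let $Z$ be a normal connected projective variety. Then $\Pic^0(Z)$ is an abelian variety. The Poincar\'e bundle defines a morphism $\alpha:Z\to\Alb(Z)$ to its dual, which is universal among morphisms to abelian varieties and induces an isomorphism on $\Pic^0$; see~\cite{KlePic}. By the exponential sequence, $\alpha^*$ is an isomorphism on $H^1(-,\ZZ)$ and on $H^1(-,\cO)$. Setting $V(Z):=\alpha^*H^0(\Alb(Z),\Omega^1)$, we get functorial identifications
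\[
H^1(Z,\CC)=V(Z)\oplus\overline{V(Z)},\qquad \overline{V(Z)}\cong H^1(Z,\cO_Z).
\]
We regard elements of $V(Z)$ as forms on the smooth locus. Near every point of $Z$, singular or not, such a form is the differential of a holomorphic function. For a finite group $A$ acting on $Z$, one has $V(Z/A)=V(Z)^A$.

\subsection{Intersection numbers}\mbox{}

On a normal surface we use Mumford's rational intersection numbers, computed by pulling back to a resolution~\cite{Mum,Sak}. They have the following properties.
\begin{enumerate}[label=\rm(I\arabic*)]
\item\label{I1} For curves without common components, the intersection number is a sum of non-negative local numbers $(M\cdot M')_y$, which are defined for analytic germs. If $\gamma$ is an irreducible germ and $g$ a meromorphic function whose divisor does not contain $\gamma$, then $(\dv g\cdot\gamma)_y$ is the order of $g$ on the normalization of $\gamma$.
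\item\label{I2} Pull-back by a finite map multiplies global and local numbers by the global and local degree, respectively.
\item\label{I3} If $h\neq0$ is holomorphic on a connected neighborhood of a compact curve $R$, then $\dv h\cdot R=0$.
\item\label{I4} (Hodge index theorem.) Two orthogonal non-zero classes in the closed positive cone are proportional and have square zero.
\end{enumerate}

\subsection{Curves of non-negative self-intersection}\mbox{}

In the next two lemmas, $M\neq0$ is a reduced curve on a normal projective surface $Z$.

\begin{lemma}\label{lem:fixed}
Let $\sigma$ be an automorphism of $Z$ that fixes $M$ pointwise and acts non-trivially on $V(Z)$. If $M^2\geq0$, there is a fibration $\varphi:Z\to B$ over a smooth curve, whose fibers are numerically proportional to $M$, such that $(\sigma^*-1)V(Z)\subset\varphi^*V(B)$.
\end{lemma}

\begin{proof}
The morphism $\beta=\alpha\circ\sigma-\alpha$ sends $M$ to $0$. The invariant forms on $\Alb(Z)$ pull back under $\beta$ to $(\sigma^*-1)V(Z)$, so $\beta$ is not constant. The pull-back $L$ of an ample class is nef, non-zero and orthogonal to $M$. By~\ref{I4}, $L^2=0$ and $L$ is proportional to $M$. Hence $\beta(Z)$ is a curve, and we take for $\varphi$ the Stein factorization of~$\beta$.
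\end{proof}

\begin{lemma}\label{lem:lef}
If $M\cdot R>0$ for each component $R$ of $M$, then $M$ is connected and $\pi_1(M)\to\pi_1(Z)$ is onto.
\end{lemma}

\begin{proof}
Let $\rho:\tilde Z\to Z$ be a resolution. Choose an effective divisor $F$, supported on the exceptional curves lying over $M$, with negative degree on each of them. For small rational $t>0$, the divisor $\tilde M=\rho^*M-tF$ is effective with support $\rho^{-1}(M)$, and it has positive degree on each of its components. A line bundle that is ample on its base locus has a base point free power \cite[Remark~2.1.32]{Laz}. Since $\tilde M^2>0$, the curve $\rho^{-1}(M)$ is therefore the preimage of a hyperplane under a morphism $\tilde Z\to\PP^N$ with two-dimensional image. Such a preimage is connected, and its fundamental group maps onto $\pi_1(\tilde Z)$ \cite[\S2]{FL}. Finally, $\pi_1(\tilde Z)\to\pi_1(Z)$ is onto because $\rho$ has connected fibers.
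\end{proof}

\section{Product-quotient surfaces and their covers}\label{sec:settings}

\subsection{Vertical, horizontal and slanted curves}\mbox{}

Let $\tau:C_1\times C_2\to X$ be the quotient map. Put $g_i=g(C_i)$, $\Sigma_v=C_1/\Gamma$ and $\Sigma_h=C_2/\Gamma$. The stabilizers of $\Gamma$ on $C_1\times C_2$ are cyclic, and they are trivial outside a finite set. The finite map $X\to\Sigma_v\times\Sigma_h$ is \'etale outside finitely many fibers of $p_v$ and $p_h$. An irreducible curve on $X$, or on a cover of $X$, is \emph{vertical} if it maps to a point of $\Sigma_v$, \emph{horizontal} if it maps to a point of $\Sigma_h$, and \emph{slanted} otherwise.

Fix a cover $\pi:Y\to X$. Let $\hat\pi:\hY\to X$ be its Galois closure, with group $A$, and write $Y=\hY/A'$. If $\hat B_v,\hat B_h$ are the curves attached to $\hat\pi$, then $B_v=\hat B_v/A'$ and $B_h=\hat B_h/A'$. Restriction to a vertical and to a horizontal curve shows that
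\[
V(B_h)\oplus V(B_v)\subset V(Y),
\]
and $\pi$ splits if and only if equality holds. A slanted curve dominates both $B_h$ and $B_v$, so we have the following.

\begin{lemma}\label{lem:trivial}
A deck transformation of $\pi$ that fixes a slanted curve pointwise acts trivially on $B_h$ and $B_v$.\qed
\end{lemma}

A point $p\in X$ is \emph{abelian} if the stabilizer $A_y$ of a point $y\in\hY$ above it is abelian. The group $A_y$ is a quotient of the local fundamental group at $p$ of the complement of the branch locus. At a $\QQ$-normal crossing this is a quotient of $\ZZ^2$, so $p$ is abelian.

\subsection{The corrected self-intersection}\label{sec:nu}\mbox{}

Let $D\subset X$ be an irreducible branch curve and $R$ a component of $\hat\pi^{-1}(D)$. The pointwise stabilizer of $R$ in $A$ is cyclic, of order $e\geq2$. It has a unique generator $\sigma_R$, the \emph{meridian} of $R$, which at a general point of $R$ has the form
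\begin{equation}\label{eq:coord}
\sigma_R(u,v)=(u,\zeta_ev),\qquad R=\{v=0\}.
\end{equation}
Then $(u,v^e)$ are local coordinates on $X$. For $g\in A$ one has $\sigma_{gR}=g\sigma_Rg^{-1}$. Let $D_\sigma$ be the sum of the components of $\hat\pi^{-1}(D)$ with meridian $\sigma$. Thus $\sigma$ fixes $D_\sigma$ pointwise, and $\hat\pi^*D=e\sum_\sigma D_\sigma$.

\begin{defi}
Let $f$ be the degree of $R\to D$. The \emph{corrected self-intersection} of $D$ is
\begin{equation}\label{eq:nu}
\nu(D):=\frac ef\,R\cdot D_{\sigma_R}.
\end{equation}
For $p\in D$ and $y\in\hY$ above $p$, put
\[
\epsilon_p(D):=\frac{e^2}{|A_y|}\sum_{\sigma\neq\sigma'}(D_\sigma\cdot D_{\sigma'})_y,
\]
where the sum is over ordered pairs.
\end{defi}

These numbers do not depend on $R$ or $y$, since $A$ permutes the choices transitively. Note that $D_\sigma^2$ has the sign of $\nu(D)$ whenever $D_\sigma\neq0$.

\begin{lemma}\label{lem:local}
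One has $\nu(D)=D^2-\sum_p\epsilon_p(D)$. If $p$ is abelian, then
\[
\epsilon_p(D)\leq\sum_{\beta\neq\beta'}(\beta\cdot\beta')_p,
\]
where $(\beta,\beta')$ runs over the ordered pairs of distinct local branches of $D$ at $p$. If $A$ is abelian, then $\nu(D)=D^2$.
\end{lemma}

\begin{proof}
The curve $\hat\pi^{-1}(D)$ has $|A|/(ef)$ components. Summing~\eqref{eq:nu} over them gives $|A|\,\nu(D)=e^2\sum_\sigma D_\sigma^2$. On the other hand, $|A|\,D^2=e^2(\sum_\sigma D_\sigma)^2$ by~\ref{I2}. There are $|A|/|A_y|$ points above $p$, so subtraction gives the formula.

The branches at $y$ lying over a given $\beta$ are permuted transitively by $A_y$, and their meridians belong to $A_y$. If $A_y$ is abelian, they have a common meridian $\sigma_\beta$. The germ of $eD_\sigma$ at $y$ is then the sum of the $\hat\pi^*\beta$ with $\sigma_\beta=\sigma$. By~\ref{I2}, $\epsilon_p(D)$ is the sum of the $(\beta\cdot\beta')_p$ over the pairs with $\sigma_\beta\neq\sigma_{\beta'}$. If $A$ is abelian, only one $D_\sigma$ is non-zero.
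\end{proof}

\begin{ex}\label{ex:eps}
At a node of the branch curve with two different meridians, $\epsilon_p=2$. At an ordinary cusp where $\hat\pi$ is the quotient of $\CC^2$ by the reflection group $\mathfrak S_3$, the curves $D_\sigma$ are the three mirrors. Hence $\epsilon_p=4\cdot6/6=4$.
\end{ex}

\subsection{A lower bound}\mbox{}

\begin{prop}\label{prop:lower}
Let $D$ be a slanted branch curve and let $\tilde D$ be the normalization of $\tau^{-1}(D)$. Let $b>0$ be the degree of $\tilde D\to C_2$, and $r\geq0$ the degree of the ramification divisor of $\tilde D\to C_1$. Then
\[
\nu(D)\geq\frac{r+(2-2g_2)b}{|\Gamma|}-\sum_{p\text{ \rm not abelian}}\epsilon_p(D).
\]
\end{prop}

\begin{proof}
The divisor $D'=\tau^*D$ is reduced and $D'^2=|\Gamma|D^2$. Let $\delta$ be the sum of the delta invariants of its singular points. At each point, twice the delta invariant is at least the sum of the intersection numbers of the ordered pairs of distinct branches. So Lemma~\ref{lem:local} and~\ref{I2} give
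\[
|\Gamma|\sum_{p\text{ abelian}}\epsilon_p(D)\leq2\delta.
\]
Let $a$ be the degree of $\tilde D\to C_1$. By the adjunction and Hurwitz formulas,
\[
D'^2-2\delta=\deg K_{\tilde D}-K_{C_1\times C_2}\cdot D'=a(2g_1-2)+r-a(2g_1-2)-b(2g_2-2).
\]
The result follows from Lemma~\ref{lem:local}.
\end{proof}

\begin{cor}\label{cor:positive}
Let $D$ be a slanted branch curve. Then $\nu(D)>0$ in each of the following cases:
\begin{enumerate}[label=\rm(\alph*)]
\item $g_2=0$ and $\pi$ is locally abelian;
\item $X$ has Picard number $2$ and $\pi$ is abelian;
\item $g_2=1$, $\pi$ is locally abelian, and no \'etale cover of $C_1$ dominates $C_2$.
\end{enumerate}
If $g_2=1$ and $\pi$ is locally abelian, then $\nu(D)\geq0$.
\end{cor}

\begin{proof}
In case~(b), $D$ is numerically a combination with positive coefficients of a fiber of $p_v$ and a fiber of $p_h$. So $\nu(D)=D^2>0$. The other statements follow from Proposition~\ref{prop:lower}. In case~(c) one has $r>0$, since otherwise a component of $\tilde D$ would be \'etale over $C_1$ and would dominate $C_2$.
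\end{proof}

\section{Decomposition of \texorpdfstring{$H^1$}{H1}}\label{sec:main}

We attach to each form in $V(Y)$ finitely many leading terms along the slanted ramification curves. We bound the number of independent leading terms by means of $\nu$. Then we use the two fibrations to identify the forms whose leading terms vanish.

\subsection{Leading terms along a slanted curve}\mbox{}

Let $R\subset\hY$ lie over a slanted branch curve $D$, with meridian $\sigma$ of order $e$. Given $\omega\in V(\hY)$, write
\[
\omega=\omega_0+\dots+\omega_{e-1},\qquad\sigma^*\omega_k=\zeta_e^k\omega_k.
\]
Fix $0<k<e$. Near a point $y\in D_\sigma$, let $h$ be the primitive of $\omega_k$ that vanishes at $y$. Then $h\circ\sigma=\zeta_e^kh$, so $h$ vanishes along $D_\sigma$. These local primitives therefore glue to a holomorphic function $h_k(\omega)$ on a neighborhood of $D_\sigma$, which depends linearly on $\omega$.

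In the coordinates~\eqref{eq:coord} along any component of $D_\sigma$, the function $h_k(\omega)$ involves only powers $v^j$ with $j\equiv k\bmod e$. So it vanishes to order at least $k$ along every component. Put
\[
V_{R,k}:=\{\omega\in V(Y)\mid\ord_Rh_k(\omega)>k\}.
\]
This subspace of $V(Y)=V(\hY)^{A'}$ depends only on $k$ and on the $A'$-orbit of $R$, that is, on the image $R'$ of $R$ in $Y$. Let $e'$ be the ramification index of $\pi$ along $R'$, and let $f'$ be the degree of $R'\to D$.

\begin{prop}\label{prop:leading}
If $V_{R,k}\neq V(Y)$, then $\nu(D)\leq0$ and $k=je/e'$ for an integer $0<j<e'$. In this case
\[
\dim V(Y)/V_{R,k}\leq1-\frac{jf'}{e'}\,\nu(D).
\]
\end{prop}

\begin{proof}
Choose $\eta\in V(Y)\setminus V_{R,k}$. Since $A'\cap\langle\sigma\rangle=\langle\sigma^{e'}\rangle$ fixes $\eta$, and $\eta_k\neq0$, we have $k=je/e'$ with $0<j<e'$. On a connected neighborhood of $R$, write $\dv h_k(\eta)=kD_\sigma+Z$. The divisor $Z$ is effective and does not contain $R$. By~\ref{I3} and~\eqref{eq:nu},
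\begin{equation}\label{eq:ZR}
0\leq Z\cdot R=-k\,D_\sigma\cdot R=-\frac{jf}{e'}\,\nu(D).
\end{equation}
In particular $\nu(D)\leq0$.

For $\omega\in V(Y)$, the quotient $h_k(\omega)/h_k(\eta)$ has no pole along $R$. It restricts to a rational function $\ell(\omega)$ on the normalization of $R$. The map $\ell$ is linear, with kernel $V_{R,k}$. If $\ell(\omega)\neq0$, the divisor of the quotient is $Z'-Z$, where $Z'$ is effective and does not contain $R$. By~\ref{I1}, the pole order of $\ell(\omega)$ at a branch $\gamma$ of $R$ at $y$ is at most $(Z\cdot\gamma)_y$. Hence $\ell(\omega)$ has at most $Z\cdot R$ poles, counted with multiplicity.

An element of $A'$ that maps $R$ to itself commutes with $\sigma$. So it preserves $D_\sigma$, $\omega_k$ and $h_k(\omega)$. Thus each $\ell(\omega)$ is the pull-back of a rational function on $R'$. Let $s$ be the dimension of the image of $\ell$. Some non-zero $\ell(\omega)$ vanishes above $s-1$ general points of $R'$, and so it has at least $(s-1)f/f'$ zeros. Therefore $(s-1)f/f'\leq Z\cdot R$, and~\eqref{eq:ZR} gives the bound.
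\end{proof}

\subsection{Vertical and horizontal forms}\mbox{}

\begin{prop}\label{prop:kernel}
If $\omega\in V(Y)$ belongs to $V_{R,k}$ for all slanted ramification curves $R$ of $\hat\pi$ and all $k$, then $\omega\in V(B_h)\oplus V(B_v)$.
\end{prop}

\begin{proof}
Choose non-constant rational functions $x_1$ on $\Sigma_v$ and $x_2$ on $\Sigma_h$. On $\hY$, write
\[
\omega=\phi_1\,dx_1+\phi_2\,dx_2,\qquad\phi_1,\phi_2\in\CC(\hY).
\]
We examine the two summands along each irreducible curve $R\subset\hY$.

Let $R$ be slanted. Then $dx_1,dx_2$ are a basis of $\Omega^1_X$ at the image of a general point of $R$. If $\hat\pi$ is unramified along $R$, it follows that $\phi_1$ and $\phi_2$ are regular along $R$. If it is ramified, the hypothesis says that in the coordinates~\eqref{eq:coord} each $h_k(\omega)$, $0<k<e$, is divisible by $v^{k+e}$. A local primitive of $\omega_0$ is a function of $u$ and $w=v^e$. So $\omega$ has a primitive of the form $a(u)+v^ec(u,v)$, and
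\[
\omega=\left(a'+v^e\,\frac{\partial c}{\partial u}\right)du+\left(c+\frac ve\,\frac{\partial c}{\partial v}\right)dw.
\]
As $(u,w)$ are coordinates on $X$, the functions $\phi_1$ and $\phi_2$ are again regular along $R$.

Let $R$ be horizontal. At a general point of $R$ there are coordinates $(x_1,v)$ in which a local parameter of $\Sigma_h$ is a power of $v$. Then $\phi_1dx_1$ and $\phi_2dx_2$ are the two components of $\omega$ in these coordinates. So both forms are regular along $R$, and so is $\phi_1$. The vertical case is symmetric.

Thus the poles of $\phi_1$ are vertical, and $\phi_1$ is constant on the general fiber of $\hY\to\hat B_v$. Hence $\phi_1dx_1$ is the pull-back of a meromorphic form on $\hat B_v$. That form has no poles, because its pull-back has none. Likewise $\phi_2dx_2\in V(\hat B_h)$. The decomposition of $\omega$ is unique, so both summands are $A'$-invariant.
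\end{proof}

\subsection{The general inequality}\mbox{}

\begin{theorem}\label{thm:ineq}
For every cover $\pi:Y\to X$,
\[
0\leq h^1(Y,\cO_Y)-g(B_h)-g(B_v)\leq\sum_{\substack{D\text{ \rm slanted}\\ \nu(D)\leq0}}\mu_D\left(1-\frac{\nu(D)}2\right).
\]
In particular, $\pi$ splits if $\nu(D)>0$ for all slanted branch curves $D$.
\end{theorem}

\begin{proof}
The middle term is the codimension of $V(B_h)\oplus V(B_v)$ in $V(Y)$. By Proposition~\ref{prop:kernel}, it is at most the sum of the codimensions of the $V_{R,k}$, with one $R$ chosen above each $R'$. By Proposition~\ref{prop:leading}, the curve $R'$ contributes nothing if $\nu(D)>0$. Otherwise it contributes at most
\[
\sum_{j=1}^{e'-1}\left(1-\frac{jf'}{e'}\nu(D)\right)=(e'-1)\left(1-\frac{f'\nu(D)}2\right)\leq(e'-1)f'\left(1-\frac{\nu(D)}2\right).
\]
The sum of the numbers $(e'-1)f'$ over the curves $R'$ above $D$ is $\mu_D$.
\end{proof}

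Together with Corollary~\ref{cor:positive}, this proves the splitting in Theorem~\ref{thm:1} and the ``if'' parts of Theorem~\ref{thm:3}(b) and~(c).

\begin{remark}
When $\pi$ splits, $\Alb(Y)$ is isogenous to the product of the Jacobians of $B_h$ and $B_v$. The splitting is canonical, so it extends componentwise and equivariantly to disconnected covers, which are allowed in~\cite{ACM24}. By Proposition~\ref{prop:lower}, Theorem~\ref{thm:1}(a) remains valid with some non-abelian points, provided their total weight $\sum\epsilon_p(D)$ on each slanted $D$ is less than $(r+2b)/|\Gamma|$.
\end{remark}

\subsection{Elliptic fibers}\mbox{}

By Corollary~\ref{cor:positive}, the next result contains Theorem~\ref{thm:3}(a).

\begin{theorem}\label{thm:pencils}
Let $\pi$ be a Galois and locally abelian cover of any product-quotient surface. If $\nu(D)\geq0$ for all slanted branch curves, then the decomposition in Theorem~{\rm\ref{thm:3}(a)} holds.
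\end{theorem}

\begin{proof}
Write $V=V(Y)$, and let $N$ be the group generated by the meridians of the slanted ramification curves. An $N$-invariant form has all $h_k(\omega)=0$. So Proposition~\ref{prop:kernel} and Lemma~\ref{lem:trivial} give $V^N=V(B_h)\oplus V(B_v)$. Using an invariant Hermitian form, we obtain
\[
V=V(B_h)\oplus V(B_v)\oplus\sum_{(D,\sigma)}(\sigma^*-1)V.
\]
The sum is over the pairs with $D$ slanted, $D_\sigma\neq0$ and $\sigma^*\neq1$ on $V$.

Lemma~\ref{lem:fixed}, applied to $M=D_\sigma$, attaches a fibration to each such pair. Let $\varphi_j:Y\to B_j$ be the distinct fibrations that occur. Suppose that $(D,\sigma)$ gives $\varphi_j$. The curves contracted by $\varphi_j$ are those orthogonal to $D_\sigma$, so any automorphism preserving $D_\sigma$ acts on $B_j$. In particular $\sigma$ does. Since $(\sigma^*-1)V=(\sigma^*-1)^2V$, we get $(\sigma^*-1)V=(\sigma^*-1)V(B_j)$.

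Let $N_j$ be generated by the $\sigma$ of the pairs that give $\varphi_j$, and let $P_j$ be the sum of the corresponding spaces $(\sigma^*-1)V$. Then $P_j$ is the $N_j$-stable complement of $V(B_j)^{N_j}$ in $V(B_j)$.

Now let $(D,\sigma)$ give $\varphi_j$ and let $(D',\sigma')$ give $\varphi_i$, with $i\neq j$. Then $D_\sigma\cdot D'_{\sigma'}>0$. So $\sigma$ and $\sigma'$ have a common fixed point, and they commute because $\pi$ is locally abelian. Hence $\sigma'$ preserves $D_\sigma$ and acts on $B_j$. This action is trivial, because $\sigma'$ fixes $D'_{\sigma'}$ pointwise and this curve dominates $B_j$. Thus $N_i$ acts trivially on $P_j$.

If $\sum_j\omega^{(j)}=0$ with $\omega^{(j)}\in P_j$, it follows that each $\omega^{(i)}$ is $N_i$-invariant, hence zero. So the sum of the $P_j$ is direct. Complex conjugation gives the statement, with $\HH_j=\overline{P_j}$.
\end{proof}

\section{The fundamental group}\label{sec:pi1}

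The following theorem, with Corollary~\ref{cor:positive}, gives the statements on $\pi_1$ in Theorems~\ref{thm:1} and~\ref{thm:2}.

\begin{theorem}\label{thm:pi1}
Assume that $\nu(D)>0$ for all slanted branch curves. Then there are orbifold structures on $B_v$ and $B_h$, and a homomorphism
\[
\pi_1(Y)\longrightarrow\pi_1^{\rm orb}(B_v)\times\pi_1^{\rm orb}(B_h)
\]
with finite kernel and with image of finite index. A subgroup of finite index of $\pi_1(Y)$ is a product of the fundamental groups of two compact Riemann surfaces.
\end{theorem}

\begin{proof}
\emph{Step 1. The lifts of the slanted meridians generate a finite group.}
Let $U$ be the universal cover of $\hY$, and let $\Pi$ be the group of all lifts to $U$ of elements of $A$. Let $D$ be slanted and $D_\sigma\neq0$. By~\eqref{eq:nu} and Lemma~\ref{lem:lef}, the preimage of $D_\sigma$ in $U$ is connected. A lift of $\sigma$ that fixes one point of this preimage fixes all of it. So there is exactly one such lift $\tilde\sigma$, and it has the same order as $\sigma$.

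As $(D,\sigma)$ varies, these lifts form a finite set of torsion elements, stable under conjugation in $\Pi$. By Lemma~\ref{lem:dietz} they generate a finite normal subgroup $\tilde N$.

\smallskip
\emph{Step 2. Restriction to an open set.}
For $i\in\{v,h\}$, choose a dense Zariski open set $\Sigma_i^\circ\subset\Sigma_i$ over which $B_i$ is \'etale. Shrink these sets so that the preimage $X^\circ$ of $\Sigma_v^\circ\times\Sigma_h^\circ$ is \'etale over it and meets no vertical or horizontal branch curve. Let $\mathcal D$ be the union of the slanted branch curves. By purity, $\hat\pi$ is \'etale over $X^\circ\setminus\mathcal D$. Let $Y^\circ$ and $U^\circ$ be the preimages of $X^\circ\setminus\mathcal D$. Let $B_i^\circ$ be the preimage of $\Sigma_i^\circ$, and put $\Phi_i=\pi_1(B_i^\circ)$. Consider
\[
\psi:\pi_1(Y^\circ)\longrightarrow\Phi_v\times\Phi_h.
\]

The group $\pi_1(Y^\circ)$ has finite index in $\pi_1(X^\circ\setminus\mathcal D)$, which maps onto $\pi_1(X^\circ)$. Both $\pi_1(X^\circ)$ and $\Phi_v\times\Phi_h$ are subgroups of finite index of $\pi_1(\Sigma_v^\circ\times\Sigma_h^\circ)$. So the image $H$ of $\psi$ has finite index. Moreover $\ker\psi=K\cap\pi_1(Y^\circ)$, where $K$ is the subgroup of $\pi_1(X^\circ\setminus\mathcal D)$ normally generated by small loops around $\mathcal D$. The group $H$ maps onto each $\Phi_i$, since $Y^\circ\to B_i^\circ$ has connected general fiber.

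The connected covering $U^\circ\to X^\circ\setminus\mathcal D$ is Galois with group $\Pi$. It defines a homomorphism $\theta:\pi_1(X^\circ\setminus\mathcal D)\to\Pi$. A small loop around $\mathcal D$ is sent to a power of some $\tilde\sigma$, so $\theta(K)\subset\tilde N$ is finite. The kernel of $\theta$ is $\pi_1(U^\circ)\subset\pi_1(Y^\circ)$. It dies in $\pi_1(Y)$, because $U^\circ\to Y$ factors through $U$. Hence $\ker\psi$ has finite image in $\pi_1(Y)$.

\smallskip
\emph{Step 3. The local relations.}
Cover $Y\setminus Y^\circ$ by finitely many simply connected open subsets $W$ of $Y$. Choose them so that each maps into a disc in $B_v$ and a disc in $B_h$, each disc containing at most one puncture. Since $Y$ is normal, every connected open subset of $Y$ meets $Y^\circ$ in a connected set. So $\pi_1(Y^\circ)\to\pi_1(Y)$ is onto, and a covering of $Y^\circ$ that is trivial over each $W\cap Y^\circ$ extends to a covering of $Y$. The kernel is therefore normally generated by the images of the groups $\pi_1(W\cap Y^\circ)$.

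Let $M\subset H$ be the image of this kernel under $\psi$. By Step~2, there is a surjection $\pi_1(Y)\to H/M$ with finite kernel. By the choice of the sets $W$, the group $M$ is normally generated in $H$ by finitely many pairs $(s_k,t_k)$. Each coordinate is trivial or conjugate to a power of a loop around a puncture.

For each puncture of $B_v^\circ$, take a small loop around a component of the fiber of $Y$ above it. This gives an element $(s^m,1)\in M$, where $m\geq1$ and $s$ is conjugate to the loop around the puncture. The same holds for $B_h^\circ$.

\smallskip
\emph{Step 4. Conclusion.}
The subgroups $M\cap\Phi_i$ are normal in $\Phi_i$, because $H$ maps onto $\Phi_i$. So they contain positive powers of the $s_k$ and of the $t_k$, respectively. Lemma~\ref{lem:product} shows that $H/M\to\Phi_v/M_v\times\Phi_h/M_h$ has finite kernel and image of finite index, where $M_i$ is the projection of $M$. The group $M_i$ is normally generated by one positive power of the loop around each puncture. Hence $\Phi_i/M_i$ is an orbifold fundamental group of $B_i$. The last assertion follows from Lemma~\ref{lem:virtual}.
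\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection{Cyclic covers with arbitrary branch divisor}\label{sec:cyclic}\mbox{}

Let $S=(G\times\PP^1)/\Gamma$ with $G/\Gamma\cong\PP^1$. This includes all the surfaces of~\cite{ACM24}. In the notation of that paper, a cyclic cover $S_d\to S$ is given by a triple $(d,D,H)$, where $D=\sum n_jD_j$ is a Weil divisor and $D\sim dH$. If $\dv\phi=D-dH$, then $S_d$ is the normalization of $w^d=\phi$. We assume that $S_d$ is connected, and we make no assumption on the singularities of $D$. The $\zeta_d^l$-eigenspace of the monodromy on $H^1(S_d,\cO_{S_d})$ is $H^1(S,\cO_S(L^{(l)}))$, where
\[
L^{(l)}=-lH+\sum_j\left\lfloor\frac{ln_j}d\right\rfloor D_j.
\]
For $i\in\{v,h\}$, let $d_i$ be the largest divisor of $d$ for which
\[
\phi=u_i^{d_i}\,p_i^*\psi_i\qquad\text{with }u_i\in\CC(S),\ \psi_i\in\CC(\Sigma_i).
\]
Write $\dv\psi_i=\sum_{t=1}^{s_i}m_{it}\langle q_{it}\rangle$, with distinct points $q_{it}\in\Sigma_i\cong\PP^1$.

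\begin{cor}\label{cor:cyclic}
The curve $B_i$ is the cyclic cover $z^{d_i}=\psi_i$ of $\PP^1$. For $0<l<d$,
\[
h^1(S,\cO_S(L^{(l)}))=\sum_{\substack{i\in\{v,h\}\\ d\,\mid\,ld_i}}\left(-1+\sum_{t=1}^{s_i}\left\{\frac{l\,m_{it}}{d}\right\}\right).
\]
The characteristic polynomial of the monodromy on $H^1(S_d,\CC)$ is
\[
\prod_{i\in\{v,h\}}\frac{(T-1)^2\,(T^{d_i}-1)^{s_i-2}}{\prod_{t}\left(T^{\gcd(d_i,m_{it})}-1\right)}.
\]
\end{cor}

\begin{proof}
The field $\CC(B_i)$ is the algebraic closure of $\CC(\Sigma_i)$ in $\CC(S_d)$. It is Galois over $\CC(\Sigma_i)$, and its group is a quotient $\ZZ/k$ of $\ZZ/d$. Choose a non-zero $z\in\CC(B_i)$ with the same character as $w^{d/k}$. Then $u=w^{d/k}/z$ lies in $\CC(S)$, $z^k$ lies in $\CC(\Sigma_i)$, and $\phi=u^kz^k$. So $k\leq d_i$. Conversely, $w^{d/d_i}/u_i$ is a $d_i$-th root of $\psi_i$ with $d_i$ distinct conjugates. Hence $k=d_i$, and this element generates $\CC(B_i)$.

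By Theorem~\ref{thm:1}, it remains to decompose the cohomology of the two curves. The eigenvalue $\zeta_d^l$ occurs on $B_i$ only if $d\mid ld_i$. The corresponding eigensheaf on $\PP^1$ has negative degree $-\sum_t\{lm_{it}/d\}$, which gives the first formula. The second is the formula for cyclic covers of $\PP^1$ in \cite[\S1.2]{ACM24}.
\end{proof}

Since the general fiber of $p_v$ is $\PP^1$, the integer $d_v$ is the greatest common divisor of $d$ and of the multiplicities of the non-vertical components of $D$. So $B_v$ is the curve that defines $\HH_v$ in~\cite{ACM24}. When $D$ has $\QQ$-normal crossings, our two summands are therefore isomorphic to those of~\cite{ACM24} as monodromy modules.

The singularities of the branch curve reappear on a smooth model, as a third term of the kind considered by Zariski.

\begin{cor}\label{cor:smooth}
Let $\pi:Y\to X$ be as in Theorem~{\rm\ref{thm:1}}, and let $\rho:\tilde Y\to Y$ be a resolution. Then
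\[
h^1(\tilde Y,\cO_{\tilde Y})=g(B_h)+g(B_v)+\dim\coker\Bigl(H^0(Y,\omega_Y)\to H^0(Y,\omega_Y/\rho_*\omega_{\tilde Y})\Bigr).
\]
\end{cor}

\begin{proof}
The sheaf $\omega_Y/\rho_*\omega_{\tilde Y}$ has finite support. So the cokernel is the kernel of the surjection $H^1(Y,\rho_*\omega_{\tilde Y})\to H^1(Y,\omega_Y)$. By Grauert--Riemenschneider vanishing and Serre duality, these two spaces have dimensions $h^1(\cO_{\tilde Y})$ and $h^1(\cO_Y)$.
\end{proof}

The third term vanishes if $Y$ has rational singularities, in particular in the $\QQ$-normal crossing case. It does not always vanish. On $\PP^1\times\PP^1$, take the cover $w^6=P^3+Q^2$ with $P,Q$ general of bidegrees $(2,2)$ and $(3,3)$. Then $B_h$ and $B_v$ are rational by Lemma~\ref{lem:trivial}, but $(P/w^2,Q/w^3)$ maps $\tilde Y$ onto an elliptic curve.

\subsection{Dual curves and sharpness of the inequality}\label{sec:dual}\mbox{}

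Let $C\subset\PP^2$ be a general curve of degree $n\geq3$, and let $g$ be its genus. The smooth surface
\[
T=\{(x,\ell)\in C\times\check\PP^2\mid x\in\ell\}
\]
is a cover of degree $n$ of the dual plane. Its branch curve is the dual curve $\check C$. This curve has degree $d=n(n-1)$, with $c=3n(n-2)$ ordinary cusps and $\delta$ nodes, where $n=d(d-1)-2\delta-3c$. The meridians are transpositions, and the nodes and cusps are as in Example~\ref{ex:eps}.

Let $X$ be any product-quotient surface. Choose a finite map $X\to\check\PP^2$, of degree $m$, and compose it with a general projective transformation. By Kleiman's transversality theorem~\cite{KleTr}, the pull-backs of $T$ and of $C$ to $X$ are normal. By the Fulton--Hansen theorem \cite[\S3]{FL}, they are connected. So the pull-back $\pi:Y\to X$ of $T$ is a cover, and its branch curve $D$ is irreducible.

The curve $D$ is ample, hence slanted, and $\mu_D=1$. It lies in the smooth locus of $X$, and its singularities are $m\delta$ nodes and $mc$ cusps of the same local types. Therefore
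\[
\nu(D)=m(d^2-2\delta-4c)=m(n+d-c)=-4m(g-1).
\]

At a general point of the ramification curve, $Y\to T$ is a local isomorphism. The fibers of $T\to C$ embed in $\check\PP^2$, so $\ker d\pi$ maps there isomorphically onto the tangent line of $C$. The ramification curve dominates $C$. Hence a non-zero form pulled back from $C$ does not vanish on $\ker d\pi$ at such a point. Forms in $V(B_h)\oplus V(B_v)$ do vanish on it, because $B_i\to\Sigma_i$ is \'etale at the image of that point. Thus
\[
h^1(Y,\cO_Y)-g(B_h)-g(B_v)\geq g.
\]

For $n=3$ we have $g=1$ and $\nu(D)=0$, so both sides of the upper bound in Theorem~\ref{thm:ineq} equal $1$. This completes the proof of Theorem~\ref{thm:2}.

For $X=\PP^1\times\PP^1$ and $m=2$ we have $g=1-\nu(D)/8$. So the linear term in $\nu(D)$ is necessary, and its coefficient $\frac12$ cannot be lowered below $\frac18$.

\subsection{Surfaces with a third fibration}\mbox{}

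\begin{lemma}\label{lem:third}
Let $X'\to X$ be a cover, and let $\varphi:X'\to\Sigma$ be a morphism to a smooth curve that contracts no vertical or horizontal curve. Let $Y\to X'$ be the pull-back of a double cover $B\to\Sigma$ branched at four general points. Then $Y\to X$ is a cover that does not split.
\end{lemma}

\begin{proof}
The map $Y\to X'$ is branched along smooth slanted curves in the smooth locus, so $Y$ is normal and connected. By Lemma~\ref{lem:trivial}, its involution is trivial on $V(B_h)\oplus V(B_v)$. It is not trivial on $V(B)\subset V(Y)$, since $g(B)>g(\Sigma)$.
\end{proof}

\begin{prop}\label{prop:converse}
Let $X$ be a product-quotient surface.
\begin{enumerate}[label=\rm(\alph*)]
\item If an \'etale cover of $C_1$ and an \'etale cover of $C_2$ dominate the same elliptic curve, then $X$ has a locally abelian cover that does not split.
\item If $g_2=1$ and $X$ has Picard number greater than $2$, then $X$ has a double cover with smooth branch curve that does not split.
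\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $C_i'\to C_i$ be the \'etale covers and $f_i:C'_i\to E$ the maps to the elliptic curve. We may assume that $C_i'$ is Galois over $C_i/\Gamma$, since the Galois closure is still \'etale over $C_i$. Then $X'=C_1'\times C_2'$ is Galois over $X$, say with group $\Gamma'$. As $X'$ is \'etale over $C_1\times C_2$, the stabilizers of $\Gamma'$ are cyclic, and trivial outside a finite $\Gamma'$-stable set $F$.

Apply Lemma~\ref{lem:third} to $\varphi(x,y)=f_1(x)-f_2(y)$, with the four points outside $\varphi(F)$. The Galois closure $\hY$ is the compositum of the $\Gamma'$-conjugates of $Y\to X'$. So $\hY\to X'$ has group $(\ZZ/2)^k$ for some $k$, and it is \'etale over $F$. The stabilizer of a point over $F$ embeds in a stabilizer of $\Gamma'$. Any other stabilizer lies in $(\ZZ/2)^k$. Hence the cover is locally abelian.

(b) Let $J_i$ be the Jacobian of $C_i$. The Picard number of $X$ is $2$ plus the rank of $\Hom(J_1,J_2)^\Gamma$, so there is an equivariant homomorphism $\lambda\neq0$. Fix $x_i\in C_i$. The maps $j_i:C_i\to J_i$ given by $j_i(x)=|\Gamma|\,x-\sum_{\gamma\in\Gamma}\gamma x_i$ are equivariant. So $(x,y)\mapsto j_2(y)-\lambda j_1(x)$ induces a morphism from $X$ to the curve $J_2/\Gamma$. It contracts no vertical or horizontal curve, and Lemma~\ref{lem:third} applies with $X'=X$.
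\end{proof}

This completes the proof of Theorem~\ref{thm:3}.

\begin{remark}
Bogomolov and Tschinkel \cite[Proposition~1.8]{BT} proved that every hyperelliptic curve of genus at least $2$ has an \'etale cover dominating the curve $w^6=z(1-z)$. It then also dominates the elliptic curve $w^3=z(1-z)$. So every product of two such curves has a locally abelian cover that does not split. This holds even when the product has Picard number $2$, so Theorem~\ref{thm:1}(b) does not extend to locally abelian covers.
\end{remark}

\subsection{A double cover with negative branch curve}\label{sec:negative}\mbox{}

Let $B$ be a curve of genus $2$, with Jacobian $J$. The symmetric square of $B$ is the blow-up $\tilde J$ of $J$ at the origin. The map $B\times B\to\tilde J$ is a double cover branched along a smooth curve $\Xi\cong B$.

The map $(y,t)\mapsto(y+t,y)$ identifies $J\times\tilde J$ with the blow-up of $J\times J$ along the diagonal. So $J\times\tilde J$ carries a flat family of subschemes $\xi\subset J$ of length two. Let $L$ be very ample on $J$. The bundle of rank two with fibers $H^0(\xi,L|_\xi)$ is generated by $H^0(J,L)$.

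Take a general section of $L$. Its zero set $C$ is a smooth curve of genus greater than $2$. By Bertini's theorem, the induced section of the bundle has smooth zero schemes of the expected dimension on both $J\times\tilde J$ and $J\times\Xi$. The first is the strict transform of $C\times C$, which is isomorphic to $C\times C$. Hence the difference map lifts to a surjective morphism $C\times C\to\tilde J$, and the pull-back of $\Xi$ is a smooth curve. Its components are slanted, since $g(C)>g(\Xi)$. So
\[
Y=(C\times C)\times_{\tilde J}(B\times B)\longrightarrow C\times C
\]
is a smooth connected double cover.

Let $\eta_1,\eta_2$ be a basis of $V(B)$. The forms $\eta_k(x)-\eta_k(y)$ on $B\times B$ are anti-invariant under the exchange of the factors. Their wedge product is non-zero, because the difference map $B\times B\to J$ is onto. Both properties persist on $Y$. So the $(-1)$-eigenspace of $V(Y)$ is not pulled back from a curve.

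For a double cover with a slanted branch curve, the decomposition of Theorem~\ref{thm:3}(a) would force this eigenspace to come from a single curve $B_j$. Thus that decomposition fails here, and the hypothesis $\nu(D)\geq0$ cannot be removed from Theorem~\ref{thm:pencils}.

\appendix

\section{Some group theory}

The first lemma is due to Dietzmann; see \cite[14.5.7]{Rob}.

\begin{lemma}\label{lem:dietz}
A finite set of elements of finite order, stable under conjugation, generates a finite normal subgroup.
\end{lemma}

\begin{lemma}\label{lem:product}
Let $H\subset\Phi_1\times\Phi_2$ be a subgroup of finite index that maps onto both factors. Let $M\subset H$ be normally generated by finitely many pairs $(s_k,t_k)$, and let $M_i$ be its projection to $\Phi_i$. Assume that each $s_k$ has a positive power in $M\cap\Phi_1$, and each $t_k$ has one in $M\cap\Phi_2$. Then $H/M\to\Phi_1/M_1\times\Phi_2/M_2$ has finite kernel and image of finite index.
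\end{lemma}

\begin{proof}
The groups $M_i$ and $M_i'=M\cap\Phi_i$ are normal in $\Phi_i$. For $(u,1)\in H$, the commutator with $(s_k,t_k)$ is $([u,s_k],1)$, so $[u,s_k]\in M_1'$. Thus the image of $s_k$ in $\Phi_1/M_1'$ has finite order and a centralizer of finite index. By Lemma~\ref{lem:dietz}, $M_1/M_1'$ is finite, and likewise $M_2/M_2'$. Since $M\supset M_1'\times M_2'$, the group $M$ has finite index in $M_1\times M_2$. So the kernel is finite. The statement on the image is clear.
\end{proof}

\begin{lemma}\label{lem:virtual}
Let $Q$ be a group that maps to a product of two fundamental groups of compact orbifold curves, with finite kernel and image of finite index. Then a subgroup of finite index of $Q$ is a product of the fundamental groups of two compact Riemann surfaces.
\end{lemma}

\begin{proof}
Each orbifold group has a surface group, possibly trivial, as a subgroup of finite index. Pass to the centralizer of the kernel, and then to a further subgroup of finite index. We may then assume that $Q$ is a central extension of a product $\Pi_1\times\Pi_2$ of surface groups by a finite group $K$, of order $n$. Since $H_1(\Pi_1\times\Pi_2,\ZZ)$ is free, the class of the extension lies in $\Hom(H_2(\Pi_1\times\Pi_2,\ZZ),K)$.

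Let $\Pi_i'$ be the kernel of $\Pi_i\to H_1(\Pi_i,\ZZ/n)$. The maps induced by $\Pi_i'\subset\Pi_i$ on $H_1$ and $H_2$ are divisible by $n$. By the K\"unneth formula, the extension splits over $\Pi_1'\times\Pi_2'$.
\end{proof}

\end{document}
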